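\documentclass[oneside,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Commuting elements and stable splittings]
{Commuting elements and a short proof of their stable splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Adem and Cohen
which splits the suspension of $\Hom(\Z^n,G)$, the space of commuting
$n$--tuples in a Lie group $G$. One explicit homotopy supplies all of
the required cofibrations, for every Lie group. The splitting then
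follows from Pascal's rule, one coordinate at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ denote a finite dimensional Lie group, and let
$X_n=\Hom(\Z^n,G)\subset G^n$ be the space of commuting $n$--tuples
$x=(x_1,\dots,x_n)$, based at $(1,\dots,1)$. Adem and Cohen \cite{AC}
decomposed the suspension $\Sigma X_n$ as a wedge. The aim of this
paper is to give a simpler proof of their theorem, including the
cofibration property on which it depends.

Write $A_i=\{x\in X_n \mid x_i=1\}$. A \textsl{coordinate subspace} of
$X_n$ is a subset obtained from $X_n,A_1,\dots,A_n$ by forming unions
and intersections. One example is the set $S_n(j,G)$ of tuples having
at least $j$ entries equal to $1$; abbreviate $S_n(1,G)$ to $S_n(G)$.
In the terminology of \cite{AC}, $G$ has \textsl{cofibrantly commuting
elements} if $S_n(j,G)\subset S_n(j-1,G)$ is a cofibration whenever
$1\le j\le n$.

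\begin{thm}\label{thm:cof}
For any Lie group $G$, every inclusion of one coordinate subspace of
$X_n$ in another is a closed cofibration. In particular, $G$ has
cofibrantly commuting elements.
\end{thm}

The splitting therefore requires no hypothesis on $G$.

\begin{thm}\label{thm:split}
For any Lie group $G$ and any $n\ge 1$ there is a homotopy
equivalence, natural in $G$,
$$\Sigma\Hom(\Z^n,G)\simeq\bigvee_{1\le k\le n}\ \bigvee^{\binom nk}
\Sigma\big(\Hom(\Z^k,G)/S_k(G)\big).$$
\end{thm}

Passing to cohomology gives the following.

\begin{cor}\label{cor:coh}
With any coefficients, there is an isomorphism of graded groups
$$\widetilde H^*(X_n)\cong\bigoplus_{1\le k\le n}
\widetilde H^*\big(X_k/S_k(G)\big)^{\oplus\binom nk}.$$
\end{cor}

These statements contain Theorems 1.5 and 1.6 and Corollary 1.7 of
\cite{AC}, where the cofibration property is obtained for closed
subgroups of $GL(m,\mathbb C)$. The cohomology of the spaces of
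commuting pairs and triples in $SU(2)$ is recovered in Example
\ref{exm:SU2}.

The argument in \cite{AC} has two halves. The formal half identifies
the quotients of the filtration $S_n(j,G)$ as wedges, and constructs
a retraction onto each suspended stage. It was extended to simplicial
spaces by Adem, Bahri, Bendersky, Cohen and Gitler \cite{ABBCG}, and
Iriye and Kishimoto \cite{IK} gave a concise version for diagrams over
posets. Both of these splitting theorems work with the filtration and
assume that it consists of cofibrations. Here the subspaces $A_i$ are
collapsed one after another instead. At each step a retraction exists
before suspending, namely the deletion of a coordinate, so neither
task arises.

The geometric half in \cite{AC} extends the product formulas of
Steenrod and May to fat wedges in $G^n$, and applies them to a
deformation of $G$ which preserves centralizers. The same method is
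used for compact groups in \cite{ACG}. It is invoked for arbitrary Lie
groups in the appendix of \cite{AG}, although such a deformation need
not exist (see the remark in \S\ref{sec:Lie}). For real algebraic
groups, Villarreal \cite{V} obtains the cofibrations from the
triangulation theorem for semi-algebraic sets. Its analytic
counterpart \cite{Lo} would serve for all Lie groups, but these are
deep theorems. Here the only Lie theory needed is that $\exp$ is a
chart near $0$ and is compatible with conjugation, and the product
formulas give way to the minimum and maximum of two functions.

Several ingredients are borrowed. Radial contraction in an exponential
chart comes from \cite[\S8]{AC}. Lemma \ref{lem:retract} is classical
(compare \cite[\S2]{IK}), and the induction on coordinates is the one
familiar from the cross-effects of Eilenberg and Mac Lane \cite{EM}.
Definition \ref{def:capture} is a variant of Str{\o}m's description of
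cofibrations \cite{Str}, and Lemma \ref{lem:capture} plays the role of
Lillig's union theorem \cite{Li}. The contribution of this paper is
the construction in \S\ref{sec:Lie}, and the way these ingredients are
combined. No result of \cite{AC} is used.

Theorem \ref{thm:split} is deduced from Theorem \ref{thm:cof} in
\S\ref{sec:split}. A criterion for cofibrations is given in
\S\ref{sec:NDR} and verified in \S\ref{sec:Lie}. All spaces are
compactly generated Hausdorff, suspensions are reduced, and $[Y,Z]$
denotes based homotopy classes of maps.

\section{Coordinate Subspaces and the Stable Splitting}
\label{sec:split}

The following standard lemma needs no assumption on connectivity or on
CW structures.

\begin{lem}\label{lem:retract}
Let $i:A\to Y$ be a cofibration of well-pointed spaces, $r:Y\to A$ a
retraction, and $p:Y\to Y/A$ the quotient map. Then the composite
$$\Sigma Y\xrightarrow{\ \mathrm{pinch}\ }\Sigma Y\vee\Sigma Y
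\xrightarrow{\ \Sigma r\vee\Sigma p\ }\Sigma A\vee\Sigma(Y/A)$$
is a homotopy equivalence.
\end{lem}

\begin{proof}
For each pointed space $Z$, the cofibre sequence of $i$ gives an exact
sequence of groups \cite[Chapter 8]{May}
$$[\Sigma^2Y,Z]\to[\Sigma^2A,Z]\to[\Sigma(Y/A),Z]
\xrightarrow{p^*}[\Sigma Y,Z]\xrightarrow{i^*}[\Sigma A,Z].$$
The first arrow is onto because $ri=1$, so $p^*$ is injective with
image $\ker i^*$. Since $i^*r^*=1$, each element of $[\Sigma Y,Z]$ is
uniquely a product $r^*(a)\cdot p^*(b)$. Thus the composite induces a
bijection on $[-,Z]$ for every $Z$, and Yoneda's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}, given Theorem
\ref{thm:cof}]
In each $X_n$ let $D_0$ be the base-point, and let
$D_k=A_1\cup\dots\cup A_k$ for $1\le k\le n$. These are coordinate
subspaces, so the quotients
$$Q(k,m)=X_{k+m}/D_k\qquad(k,m\ge0)$$
are well-pointed. Note that $Q(0,n)=X_n$, that $Q(0,0)$ is a point,
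and that $Q(k,0)=X_k/S_k(G)$ for $k\ge1$.

Inserting $1$ in position $k+1$, and deleting the entry in that
position, both preserve $D_k$. They induce maps
$$Q(k,m)\xrightarrow{\ i\ }Q(k,m+1)\xrightarrow{\ r\ }Q(k,m)$$
with $ri=1$. Hence $i$ is an embedding, and its image is
$D_{k+1}/D_k$. The inclusion of this image is a pushout of the
cofibration $D_{k+1}\subset X_{k+m+1}$. So $i$ is a cofibration with
quotient $Q(k+1,m)$, and Lemma \ref{lem:retract} gives
$$\Sigma Q(k,m+1)\simeq\Sigma Q(k,m)\vee\Sigma Q(k+1,m).$$
By Pascal's rule and induction on $m$, for all $k$,
$$\Sigma Q(k,m)\simeq\bigvee_{0\le j\le m}\ \bigvee^{\binom mj}
\Sigma Q(k+j,0).$$
Now take $k=0$ and $m=n$. The equivalence is built from pinch maps,
deletions of coordinates and quotient maps, so it is natural in $G$.
\end{proof}

The next example is not needed for the main theorems. The summands in
it were identified by Crabb \cite{Cr} and by Baird, Jeffrey and Selick
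\cite{BJS}; see also \cite{ACG}.

\begin{exm}\label{exm:SU2}
Let $G=SU(2)$, the group of unit quaternions. The Cayley transform
$g\mapsto(1+g)(1-g)^{-1}$ is a homeomorphism from $G-\{1\}$ to the
imaginary quaternions $\R^3$, with inverse
$v\mapsto(v-1)(v+1)^{-1}$. Both maps take commuting pairs to commuting
pairs, and two imaginary quaternions commute exactly when they are
linearly dependent. Hence $X_k-S_k(G)$ is the space of real $3\times k$
matrices of rank at most one. This is the open cone on
$$M_k=(\mathbb S^2\times\mathbb S^{k-1})/\{\pm1\}.$$
Since $X_k$ is compact, $X_k/S_k(G)$ is the one-point compactification
of this cone, which is the unreduced suspension of $M_k$.

Now $M_1=\mathbb S^2$. The space $M_2$ is the mapping torus of the
antipodal map of $\mathbb S^2$, so its integral cohomology groups,
starting in degree $0$, are $\Z,\Z,0,\Z/2$. The space $M_3$ is a
closed orientable $4$--manifold with fundamental group $\Z/2$ and
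Euler characteristic $2$. By universal coefficients and Poincar\'e
duality its groups are $\Z,0,\Z/2,\Z/2,\Z$. Corollary \ref{cor:coh}
now gives
$$\begin{array}{c|ccccccc}
i&0&1&2&3&4&5&\ge6\\ \hline
H^i(X_2,\Z)&\Z&0&\Z&\Z^2&\Z/2&0&0\\
H^i(X_3,\Z)&\Z&0&\Z^3&\Z^3\oplus\Z/2&(\Z/2)^4&\Z&0
\end{array}$$
The first row agrees with \cite[Theorem 1.4]{AC}. The second agrees
with \cite{BJS}; the calculation for triples in \cite{AC} contained an
error, which was corrected in \cite{ACerr}.
\end{exm}

\section{NDR Pairs from a Single Homotopy}\label{sec:NDR}

A pair $(Y,A)$ is an \textsl{NDR pair} if there are a map
$v:Y\to[0,1]$ with $v^{-1}(0)=A$ and a homotopy $h_t:Y\to Y$ such that
$h_0$ is the identity, every $h_t$ fixes $A$ pointwise, and
$h_1(y)\in A$ whenever $v(y)<1$. In that case $A\subset Y$ is a closed
cofibration \cite[Theorem 7.1]{St}.

The homotopy in the next definition is not required to fix $A$. This
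allows one homotopy to serve for many subspaces at once.

\begin{defin}\label{def:capture}
Let $H_t:X\to X$, $0\le t\le1$, be a homotopy with $H_0$ the identity.
Say that $H$ \textsl{captures} a subset $A\subset X$ if there is a
continuous function $u:X\to[0,\infty)$ such that
$$u^{-1}(0)=A,\qquad\text{and}\qquad
H_t(x)\in A\ \text{ whenever }\ u(x)\le t\le 1.$$
\end{defin}

\begin{lem}\label{lem:capture}
The subsets captured by $H$ include $X$ and are closed under finite
unions and intersections. If $A\subset A'$ are both captured, then
$(A',A)$ is an NDR pair.
\end{lem}

\begin{proof}
For $X$ use the zero function. For a union use the minimum of the
given functions, and for an intersection use their maximum.

Every $H_t$ maps $A'$ into itself, because the function belonging to
$A'$ vanishes there. Let $u$ be the function belonging to $A$, and for
$x\in A'$ put
$$v(x)=\min(1,u(x)),\qquad h_t(x)=H_{\min(t,u(x))}(x).$$
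Then $v^{-1}(0)=A$. If $t=0$ or $x\in A$, then $h_t(x)=H_0(x)=x$. If
$v(x)<1$, then $h_1(x)=H_{u(x)}(x)\in A$.
\end{proof}

\section{All Lie Groups Have Cofibrantly Commuting Elements}
\label{sec:Lie}

It remains to find a homotopy of $X_n$ which captures $A_1,\dots,A_n$.
Choose a norm on the Lie algebra $\mathfrak g$ of $G$, scaled so that
$\exp$ maps the ball $B=\{y:|y|<3\}$ homeomorphically onto an open
subset of $G$. Denote the inverse by $\log:\exp B\to B$. If $y\in B$
and $g\in G$ commutes with $\exp y$, then
$\exp(\Ad_gy)=g(\exp y)g^{-1}=\exp y$. For such $g$ and $y$,
therefore,
\begin{equation}\label{eq:key}
\Ad_gy=y\quad\Longleftrightarrow\quad \Ad_gy\in B.
\end{equation}
The condition on the left is closed, while that on the right is open.

Define
$$U_i=\{x\in X_n\mid x_i\in\exp B\ \text{ and }\
\Ad_{x_j}(\log x_i)=\log x_i\ \text{ for all } j\}.$$
For $x\in X_n$, let $T_i(x)$ be the one-parameter group
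$\exp(\R\log x_i)$ if $x\in U_i$, and the set $\{x_i\}$ otherwise.

\begin{lem}\label{lem:commute}
Each $U_i$ is open in $X_n$, and
$T_1(x)\times\dots\times T_n(x)\subset X_n$ for every $x\in X_n$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, the equations defining $U_i$ may be replaced by the
open conditions $\Ad_{x_j}(\log x_i)\in B$.

For the second claim, it must be shown that $T_i(x)$ and $T_j(x)$
commute elementwise. This is clear if $x\notin U_i\cup U_j$, so by
symmetry assume that $x\in U_i$. Every $g_s=\exp(s\log x_i)$ then
commutes with $x_j$, which settles the case $x\notin U_j$. If
$x\in U_j$, put $y=\log x_j$. The set of $s\in\R$ with $\Ad_{g_s}y=y$
contains $0$, and by \eqref{eq:key} it is both open and closed. Hence
it is all of $\R$, and every $g_s$ commutes with $\exp(\R y)$.
\end{proof}

\begin{prop}\label{prop:homotopy}
There is a homotopy of $X_n$ which captures every $A_i$.
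\end{prop}

\begin{proof}
For $0\le t\le1$ and $y\in\mathfrak g$, put
$$c_t(y)=\begin{cases}
0&\text{if } |y|\le t,\\
2(1-t/|y|)\,y&\text{if } t<|y|<2t,\\
y&\text{if } |y|\ge2t.
\end{cases}$$
This is continuous in $(t,y)$: the formulas match along the boundaries
of the three regions where $y\ne0$, and $|c_t(y)|\le|y|$ gives
continuity where $y=0$.

Let $C_i=\{x\in U_i:|\log x_i|\le2\}$, which contains $A_i$. This set
is closed in $X_n$, because $\exp\{y:|y|\le2\}$ is compact and the
remaining conditions are equations. Thus $U_i$ and $X_n-C_i$ form an
open cover of $X_n$. Define a function $u_i$, and the $i$-th
coordinate of $H_t(x)\in G^n$, by
$$\begin{array}{lll}
u_i(x)=\min(2,|\log x_i|),\quad&H_t(x)_i=\exp c_t(\log x_i)\quad
&\text{if } x\in U_i,\\[3pt]
u_i(x)=2,&H_t(x)_i=x_i&\text{if } x\notin C_i.
\end{array}$$
On the overlap $|\log x_i|>2$, so the two lines agree. Hence $u_i$ and
$H$ are continuous.

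Since $H_t(x)_i\in T_i(x)$, Lemma \ref{lem:commute} shows that
$H_t(x)\in X_n$. Clearly $H_0$ is the identity and $u_i^{-1}(0)=A_i$.
Finally, if $u_i(x)\le t\le1$, then $x\in U_i$ and $|\log x_i|\le t$,
so that $H_t(x)_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cof}]
By Lemma \ref{lem:capture}, the homotopy of Proposition
\ref{prop:homotopy} captures every coordinate subspace, and any two
nested coordinate subspaces form an NDR pair.
\end{proof}

\begin{rem}
The condition for moving $x_i$ involves the other coordinates, and in
general it has to. Let $G=\R^2\times\R/\Z$ with the Heisenberg product
$$(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab').$$
For $\epsilon>0$ the centralizer of $(0,1/\epsilon,0)$ consists of the
elements with $a\in\epsilon\Z$. It contains $(\epsilon,0,0)$, but no
path from that element to the identity. As $\epsilon$ is arbitrary, no
neighborhood of the identity can be contracted to the identity while
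preserving centralizers. So the hypothesis of \cite[Theorem 7.3]{AC}
fails for this group, whereas Theorems \ref{thm:cof} and
\ref{thm:split} hold for it.
\end{rem}

\end{document}
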